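# SHARP HÖRMANDER TYPE THEOREMS FOR MULTILINEAR PSEUDO-DIFFERENTIAL OPERATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heo, Hong and Yang proved that an $n$-linear pseudo-differential operator maps $h^{p_1}\times\cdots\times h^{p_n}$ into $L^p$ if its symbol and the first $x$-derivatives of the symbol satisfy a Hörmander condition of order $s>d\sum_i\max(1/p_i,1/2)$. They asked whether up to $d/2$ derivatives can be saved, as for Fourier multipliers. We answer this in the negative and give necessary and sufficient conditions for boundedness. Differentiability in $x$ is replaced by an optimal square-summable continuity condition, and exponents $p_i=\infty$ are allowed. At the critical order we find the exact Lorentz target space. We also determine, apart from the boundary case, how much the range grows when the $x$-derivatives of the symbol decay or when the estimate is local. The resulting ranges run from that of Heo, Hong and Yang to the full multiplier range.

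## 1. INTRODUCTION AND STATEMENT OF MAIN RESULTS

Let $n,d\ge1$. A bounded measurable function $\mathbf m$ on $\mathbb R^d\times(\mathbb R^d)^n$ defines the $n$-linear pseudo-differential operator
$$
\mathrm T_{\mathbf m}(f_1,\dots,f_n)(x):=\int_{(\mathbb R^d)^n}e^{2\pi i x\cdot(\xi_1+\cdots+\xi_n)}\,\mathbf m(x,\vec\xi)\prod_{i=1}^n\widehat{f_i}(\xi_i)\,d\vec\xi ,\qquad f_i\in\mathscr S(\mathbb R^d).
$$
We ask how much regularity of $\mathbf m$ is needed for $\mathrm T_{\mathbf m}$ to map $h^{p_1}\times\cdots\times h^{p_n}$ into $L^p$. Here $h^p$ is Goldberg's local Hardy space [13], with $h^p=L^p$ for $1<p\le\infty$. Throughout the paper,
$$
0<p_1,\dots,p_n\le\infty,\qquad \frac1p=\sum_{i=1}^n\frac1{p_i}>0,\qquad \sigma:=\sum_{i=1}^n\max\Big(\frac1{p_i},\frac12\Big).
$$

Fix a smooth function $\widehat\Phi$ on $(\mathbb R^d)^n$ which equals $1$ for $|\vec\xi|\le1$ and vanishes for $|\vec\xi|\ge3/2$. Put $\widehat\Psi=\widehat\Phi-\widehat\Phi(2\,\cdot)$ and
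$$
\mathbf m_0(x,\vec\xi):=\mathbf m(x,\vec\xi)\widehat\Phi(\vec\xi),\qquad \mathbf m_j(x,\vec\xi):=\mathbf m(x,2^j\vec\xi)\widehat\Psi(\vec\xi)\quad(j\ge1).
$$
We write $L^2_s$ for the Sobolev space of order $s\ge 0$ on $(\mathbb R^d)^n$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Earlier results are recalled in Subsections 1.1 and 1.2.

### 1.1. Symbols independent of $x$

The linear theory is due to Hörmander [15] and Calderón–Torchinsky [5], and the multilinear theory under a Sobolev condition began with Tomita [23]. Lee et al. found the range of exponents, which is sharp apart from its boundary.

**Theorem A** ([18])**.** If $\mathbf m=\mathbf m(\vec\xi)$ and $s>\max(d\sigma-\frac d2,\frac{nd}2)$, then
$$
\|\mathrm T_{\mathbf m}(f_1,\dots,f_n)\|_{L^p}\lesssim\sup_{j\in\mathbb Z}\|\mathbf m(2^j\cdot)\widehat\Psi\|_{L^2_s}\prod_{i=1}^n\|f_i\|_{H^{p_i}} .
$$

### 1.2. Symbols depending on $x$

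Ching [7] showed that some regularity in $x$ is needed even for $L^2$ boundedness. Under pointwise bounds on the frequency derivatives, a square Dini condition in $x$ is enough. This is due to Coifman–Meyer [8]; see also Bourdaud [2] and, for bilinear operators, Maldonado–Naibo [19]. Marschall [20] treated linear operators with Besov regularity in both variables. For the class $S_{0,0}$, Miyachi [21] and Kato [16] showed that about $\max(d/p_i,d/2)$ derivatives in $\xi_i$ suffice, and they studied the sharpness of this number. Recent work on bilinear operators includes Leibniz estimates for nonregular symbols [1] and sparse bounds for smooth symbols [6].

For an integer $N\ge1$, $0\le\delta<1$ and $\kappa\ge0$, define
$$
\|\mathbf m\|_{s,N,\delta,\kappa}:=\sup_{j\ge0}\ \sup_{x}\sum_{|\alpha|\le N}\big(2^{-j\delta}\langle x\rangle^{\kappa}\big)^{|\alpha|}\|\partial_x^\alpha\mathbf m_j(x,\cdot)\|_{L^2_s}.\tag{1.1}
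$$
In (1.1) the symbol is continuous in $x$, and weak derivatives are allowed. Other choices of cutoffs give equivalent norms. Our starting point is the following theorem.

**Theorem B** (Heo–Hong–Yang [14, Theorem 1.2])**.** If all $p_i$ are finite and $s>d\sigma$, then
$$
\|\mathrm T_{\mathbf m}(f_1,\dots,f_n)\|_{L^p}\lesssim\|\mathbf m\|_{s,1,\delta,0}\prod_{i=1}^n\|f_i\|_{h^{p_i}} .
$$

It is asked in [14, Remark 3(3)] whether Theorem B holds in the range of Theorem A.

To state our results, let $\omega=(\omega_j)_{j\ge0}$ be a sequence in $(0,1]$ and put
$$
\|\mathbf m\|_{s,\omega}:=\sup_{j\ge0}\sup_x\Big(\|\mathbf m_j(x,\cdot)\|_{L^2_s}+\sup_{|h|\le2^{-j}}\frac{\|\mathbf m_j(x+h,\cdot)-\mathbf m_j(x,\cdot)\|_{L^2_s}}{\omega_j}\Big).
$$
By the mean value theorem,
$$
\|\mathbf m\|_{s,\omega}\lesssim\|\mathbf m\|_{s,N,\delta,\kappa}\qquad\text{for }\omega_j=2^{-j(1-\delta)}.\tag{1.2}
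$$
An estimate below is said to hold if its constant is independent of $\mathbf m$ and of $f_1,\dots,f_n\in\mathscr S(\mathbb R^d)$.

**Theorem 1.1.** *The estimate*
$$
\|\mathrm T_{\mathbf m}(f_1,\dots,f_n)\|_{L^p}\le C\|\mathbf m\|_{s,\omega}\prod_{i=1}^n\|f_i\|_{h^{p_i}}\tag{1.3}
$$
*holds if and only if $s>d\sigma$ and $\sum_j\omega_j^2<\infty$.*

**Theorem 1.2.** *Let $s=d\sigma$, $\sum_j\omega_j^2<\infty$ and $0<q\le\infty$. The Lorentz space estimate*
$$
\|\mathrm T_{\mathbf m}(f_1,\dots,f_n)\|_{L^{p,q}}\le C\|\mathbf m\|_{s,\omega}\prod_{i=1}^n\|f_i\|_{h^{p_i}}\tag{1.4}
$$
*holds if and only if*
$$
\min_ip_i<2\qquad\text{and}\qquad\frac1q\le\frac1{q_*}:=\sum_{i:\,p_i>2}\frac1{p_i}.
$$

**Theorem 1.3.** *Let*
$$
\theta:=\min(1-\delta,\kappa),\qquad\mu:=\min\Big(N,\ \frac d2,\ d\sigma-\frac{nd}2\Big).
$$
*The estimate*
$$
\|\mathrm T_{\mathbf m}(f_1,\dots,f_n)\|_{L^p}\le C\|\mathbf m\|_{s,N,\delta,\kappa}\prod_{i=1}^n\|f_i\|_{h^{p_i}}\tag{1.5}
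$$
*holds if $s>d\sigma-\theta\mu$, and fails if $s<d\sigma-\theta\mu$.*

**Remark 1.**

(1) By (1.2), Theorem 1.1 contains Theorem B. The counterexamples for $s\le d\sigma$ are smooth and are supported where $|\vec\xi|\sim1$. They also show that Theorem B fails for $s\le d\sigma$, whatever $n$, $d$ and $\delta$ are. So the question in [14] has a negative answer.

(2) Theorem 1.2 gives weak type at the critical order whenever this order exceeds $nd/2$.

(3) For $\delta=0$, $\kappa=1$ and $N\ge d/2$ we have $d\sigma-\theta\mu=\max(d\sigma-\frac d2,\frac{nd}2)$. Thus Theorem 1.3 gives the whole range of Theorem A for a class of $x$-dependent symbols.

(4) We do not decide the boundary case $s=d\sigma-\theta\mu$ of Theorem 1.3 when $\theta\mu>0$.

## 2. EXAMPLES AND APPLICATIONS

For the symbols of Theorem B, the obstruction to a larger range lies partly at spatial infinity.

**Corollary 2.1.** *The estimate*
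$$
\sup_{x_0}\|\mathrm T_{\mathbf m}(f_1,\dots,f_n)\|_{L^p(|x-x_0|<1)}\le C\|\mathbf m\|_{s,1,\delta,0}\prod_{i=1}^n\|f_i\|_{h^{p_i}}
$$
*holds if $s>d\sigma-(1-\delta)\min(1,\frac d2,d\sigma-\frac{nd}2)$, and fails under the reverse strict inequality. In particular, it holds in the whole range of Theorem A exactly when $\delta=0$ and $d\le2$.*

*Proof.* By translation we may take $x_0=0$. For $\vartheta\in C_c^\infty(\mathbb R^d)$ we have $\|\vartheta(x)\mathbf m\|_{s,1,\delta,1}\lesssim\|\mathbf m\|_{s,1,\delta,0}$, so Theorem 1.3 applies with $\kappa=1$. The counterexamples of Subsection 8.1 for $\theta=1-\delta$ are supported in $|x|<1$. □

The next result improves [14, Theorem 2.1], which requires $m<-(1-\rho)d\sigma$. The improvement is strict whenever some $p_i<2$, already for $N=1$.

**Theorem 2.2.** *Let $0\le\rho,\delta<1$. Suppose that*
$$
|\partial_x^\alpha\partial_{\vec\xi}^\beta\mathbf m(x,\vec\xi)|\le C_\beta(1+|\vec\xi|)^{m+\delta|\alpha|-\rho|\beta|}
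$$
*for $|\alpha|\le N$ and all $\beta$. If $m<-(1-\rho)d\sigma+(1-\max(\rho,\delta))\mu$, then $\mathrm T_{\mathbf m}$ is bounded from $h^{p_1}\times\cdots\times h^{p_n}$ to $L^p$.*

The proof is at the end of Section 7. For $\rho=\delta=0$, $N\ge d/2$ and $\sigma\ge(n+1)/2$, the threshold is the critical order of Kato–Miyachi–Tomita [17].

**Example 1.** Let $\mathbf m=\sum_{j\ge1}j^{-1}b_j(x)\widehat\Psi(2^{-j}\vec\xi)$, where the $b_j$ are measurable and $|b_j|\le1$. Theorem 1.1 applies for every $s$ with $\omega_j=(j+1)^{-1}$, although $\mathbf m$ need not be continuous in $x$.

**Example 2.** Let $\gamma>0$ and
$$
\mathbf m(x,\vec\xi)=\sum_{k\ge1}\phi_k(x,2^{-k}\vec\xi)\,|2^{-k}\vec\xi-\vec a_k(x)|^\gamma .
$$
Assume that $\phi_k$ is supported in $1/2<|\vec\xi|<2$, and that $|\partial_x^\alpha\partial_{\vec\xi}^\beta\phi_k|+|\partial_x^\alpha\vec a_k|\le C_\beta2^{k\delta|\alpha|}$ for $|\alpha|\le1$. In [14, Example 3] boundedness is proved for $d\sigma<\gamma-1+nd/2$.

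Let $0<\epsilon\le1$ and $s+\epsilon<\gamma+nd/2$. Then $|\vec\xi|^\gamma$ lies locally in $L^2_{s+\epsilon}$, and
$$
\|F(\cdot+\vec h)-F\|_{L^2_s}\lesssim|\vec h|^\epsilon\|F\|_{L^2_{s+\epsilon}} .
$$
Hence $\|\mathbf m\|_{s,\omega}<\infty$ with $\omega_j=2^{-j(1-\delta)\epsilon}$. Theorem 1.1 therefore gives boundedness for $d\sigma<\gamma+nd/2$, a gain of one full derivative.

## 3. PRELIMINARIES

**Notation.** Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$, and let $Q_j(x)$ be the one containing $x$. The side length of $Q$ is $l(Q)$. We put $\mathcal M_\tau g=(\mathcal M|g|^\tau)^{1/\tau}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. For a Schwartz function $\phi$ we put $\phi_j=2^{jd}\phi(2^j\cdot)$. Sequence norms are taken in $j$ unless stated otherwise.

A *step family* is a sequence $c=(c_j)_{j\ge0}$ of nonnegative functions such that $c_j$ has a constant value $c_P$ on each $P\in\mathcal D_j$. For $v\in\{2,\infty\}$ we put $[c]_{p,v}:=\|c\|_{L^p(\ell^v)}$, except that
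$$
[c]_{\infty,2}:=\sup_{k\ge0}\ \sup_{P\in\mathcal D_k}\Big(\frac1{|P|}\int_P\sum_{j\ge k}c_j^2\Big)^{1/2}.
$$
In all cases $[c]_{p,\infty}\le[c]_{p,2}$.

The first three lemmas are known.

**Lemma 3.1** ([11])**.** *Let $0<\tau<v\le\infty$. The map $(g_j)\mapsto(\mathcal M_\tau g_j)$ is bounded on $L^r(\ell^v)$ for $\tau<r<\infty$, and from $L^\tau(\ell^v)$ to $L^{\tau,\infty}(\ell^v)$.*

**Lemma 3.2** ([12, 13])**.** *Let $0<r\le\infty$, $\widehat\phi\in C_c^\infty$ and $c_P=\sup_P|\phi_j*f|$ for $P\in\mathcal D_j$, $j\ge0$. Then $[c]_{r,\infty}\lesssim\|f\|_{h^r}$. If $\widehat\phi$ vanishes near the origin, then also $[c]_{r,2}\lesssim\|f\|_{h^r}$.*

**Lemma 3.3** ([3, 9])**.** *Let $g_1,\dots,g_J$ be bounded functions with $\widehat{g_j}$ supported in $\{C^{-1}2^j\le|\xi|\le C2^j\}$. For $0<p<\infty$ and $0<q\le\infty$, uniformly in $J$,*
$$
\Big\|\sum_jg_j\Big\|_{L^{p,q}}\lesssim\|(g_j)\|_{L^{p,q}(\ell^2)} .
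$$

Indeed, this inequality holds in $L^p(w)$ for every $w\in A_\infty$, by the Littlewood–Paley characterization of weighted Hardy spaces [3]. Such a family of weighted inequalities implies the Lorentz inequality by [9, Theorem 2.1].

The next lemma uses a device of Frazier and Jawerth [12].

**Lemma 3.4.** (1) *If $[c]_{\infty,2}\le1$, there are sets $E_P\subset P$ with $|P\setminus E_P|\le|P|/(2n)$ and $\sum_Pc_P^2\chi_{E_P}\le2n$.*

(2) *If $c_1,\dots,c_n$ are step families, $v_i\in\{2,\infty\}$ and $1/v=\sum_i1/v_i>0$, then*
$$
\Big\|\Big(\prod_ic_{i,j}\Big)_j\Big\|_{L^p(\ell^v)}\lesssim\prod_i[c_i]_{p_i,v_i}.
$$

*Proof.* For $P\in\mathcal D_k$ let $E_P=\{x\in P:\sum_{j\ge k}c_j(x)^2\le2n\}$. The bound on the measure is Chebyshev's inequality. The pointwise bound at $x$ follows by considering the largest $P$ with $x\in E_P$.

For (2), normalize the families and let $E_P$ be the intersection of the sets from (1) over all $i$ with $(p_i,v_i)=(\infty,2)$. Then $|E_P|\ge|P|/2$. With $\chi_j=\sum_{P\in\mathcal D_j}\chi_{E_P}$ we therefore have
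$$
\prod_ic_{i,j}\lesssim\mathcal M_\tau\Big(\chi_j\prod_ic_{i,j}\Big).
$$
Apply Lemma 3.1 with small $\tau$, and then Hölder's inequality in $j$ and in $x$. □

For a step family $c$, an integer $M\ge0$ and $0<\nu\le2$, define
$$
(A_M^\nu c)_j(x):=\Big(2^{-Md}\sum_{P\in\mathcal D_j,\ P\subset3Q_{j-M}(x)}c_P^\nu\Big)^{1/\nu}.
$$
This function is constant on the cubes of $\mathcal D_{j-M}$, so $A^\nu_Mc$ is again a step family.

**Lemma 3.5.** *For $0<\tau\le\nu$,*
$$
(A^\nu_Mc)_j\lesssim2^{Md(1/\tau-1/\nu)}\mathcal M_\tau c_j.\tag{3.1}
$$
*For $0<r\le\infty$, $v\in\{2,\infty\}$ and $\eta>0$,*
$$
[A^\nu_Mc]_{r,v}\lesssim2^{M(d(1/r-1/\nu)_++\eta)}[c]_{r,v}.\tag{3.2}
$$

*Proof.* The embedding $\ell^\tau\subset\ell^\nu$ gives (3.1). If $r<\infty$, then (3.2) follows from (3.1) and Lemma 3.1 with $\tau$ slightly below $\min(r,\nu)$. The case $r=v=\infty$ is immediate.

Let $(r,v)=(\infty,2)$, $[c]_{\infty,2}\le1$ and $P\in\mathcal D_k$. By Hölder's inequality we may assume $\nu=2$. For $k\le j<k+M$ we use $(A^2_Mc)_j\lesssim1$. For $j\ge k+M$ we use $\int_P(A_M^2c)_j^2\lesssim\int_{3P}c_j^2$. This gives $[A^2_Mc]_{\infty,2}\lesssim(M+1)^{1/2}$. □

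**Lemma 3.6.** *Let $1\le v<u<\infty$ and $0<p<u$. Let $\mathbb E_j$ denote averaging over the cubes of $\mathcal D_{j-M}$. For finitely many functions $g_j\ge0$, uniformly in $M$,*
$$
\|(g_j)\|_{L^p(\ell^v)}\lesssim\big\|\big((\mathbb E_jg_j^u)^{1/u}\big)\big\|_{L^p(\ell^v)} .
$$

The proof is given in Section 9.

## 4. PROOF OF THEOREMS 1.1–1.3: REDUCTION TO MODEL SUMS

In Sections 4–7 we prove the positive statements. We normalize the norm of the symbol and the norms $\|f_i\|_{h^{p_i}}$ to be $1$. For Theorem 1.3 we take $\omega$ as in (1.2). In all cases $s>nd/2$.

For a kernel $G$ put
$$
U_j[G](g_1,\dots,g_n)(x):=\int G(x,\vec z)\prod_{i=1}^ng_i(x-2^{-j}z_i)\,d\vec z .
$$
Let $K_j(x,\cdot)$ be the inverse Fourier transform of $\mathbf m_j(x,\cdot)$. By dominated convergence,
$$
\mathrm T_{\mathbf m}(f_1,\dots,f_n)=\sum_{j\ge0}U_j[K_j](f_1,\dots,f_n)
$$
pointwise. By Fatou's lemma it suffices to bound the sum over $j\le J$, uniformly in $J$.

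Choose $\widehat\varphi,\widehat\lambda\in C_c^\infty(\mathbb R^d)$ such that $\widehat\varphi=1$ on $|\xi|\le2$, $\widehat\lambda=1$ near $0$, and $\widehat\lambda$ is supported in $|\xi|\le1/(8n)$. Put $\psi=\varphi-\lambda$. In the $j$th term we may replace $f_i$ by $\varphi_j*f_i=\lambda_j*f_i+\psi_j*f_i$.

For $j\ge1$, expanding the product gives one term for each $H\subset\{1,\dots,n\}$. Its inputs $\vec f_j^{\,H}$ are $\psi_j*f_i$ for $i\in H$ and $\lambda_j*f_i$ for $i\notin H$. The term with $H=\emptyset$ vanishes, because $|\vec\xi|\ge2^{j-1}$ on the support of $\mathbf m_j(x,2^{-j}\cdot)$.

If $\sharp H=1$, we split $K_j=K_j^\sharp+K_j^\flat$, where $K_j^\sharp=\lambda_j*K_j$ is a convolution in $x$. Cutting a segment into pieces of length at most $2^{-j}$ gives
$$
\|\mathbf m_j(x-2^{-j}y,\cdot)-\mathbf m_j(x,\cdot)\|_{L^2_s}\le(1+|y|)\,\omega_j .
$$
Since $\int\lambda=1$, Minkowski's inequality yields
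$$
\sup_{j,x}\|\langle\vec z\rangle^sG_j(x,\vec z)\|_{L^2(d\vec z)}\lesssim1\qquad\text{for }G_j=K_j,\ K_j^\sharp,\ K_j^\flat/\omega_j.\tag{4.1}
$$

On the frequency support of a term with $\sharp H=1$,
$$
|\xi_1+\cdots+\xi_n|\ge|\vec\xi|-2\sum_{i\notin H}|\xi_i|\ge2^{j-2}.
$$
The Fourier transform of $K_j^\sharp$ in $x$ is supported in $|\eta|\le2^{j-3}$. So $U_j[K_j^\sharp](\vec f_j^{\,H})$ has its spectrum in $2^{j-3}\le|\eta|\le C2^j$, and Lemma 3.3 applies to the sum of these functions. For the remainder, any positive sequence $(\varepsilon_j)\in\ell^2$ gives
$$
\sum_j|U_j[K_j^\flat](\vec f_j^{\,H})|\lesssim\big\|U_j[K_j^\flat/\varepsilon_j](\vec f_j^{\,H})\big\|_{\ell^2}.
$$
The terms with $\sharp H\ge2$ are summed absolutely.

By Lemma 3.2, it therefore suffices to estimate the *model sums*
$$
\|(U_j)_{0\le j\le J}\|_{\ell^v},\qquad U_j:=U_j[G_j](g_{1,j},\dots,g_{n,j}),\tag{4.2}
$$
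with the following data.

- The kernel $G_j$ is $K_j$, $K_j^\sharp$ or $K_j^\flat/\varepsilon_j$.
- $|g_{i,j}|\le c_{i,j}$, where $c_i$ is a step family with $[c_i]_{p_i,v_i}\lesssim1$.
- Exactly one or two of the $v_i$ equal $2$, and the others equal $\infty$.
- $1/v=\sum_i1/v_i$, so that $v=2$ or $v=1$.

The term $j=0$ is a model sum with a single summand.

We put $\Gamma_0=\{|\vec z|\le1\}$ and $\Gamma_M=\{2^{M-1}<|\vec z|\le2^M\}$ for $M\ge1$. If $\vec z\in\Gamma_M$, then $x-2^{-j}z_i\in3Q_{j-M}(x)$.

## 5. PROOF OF THEOREM 1.1: ESTIMATES ABOVE THE CRITICAL ORDER

Take $\varepsilon_j=\omega_j$. Put $r_i=\min(p_i,2)$, so that $\sigma=\sum_i1/r_i$, and define
$$
a^M_{i,j}:=2^{-Md(1/r_i-1/2)}(A^2_Mc_i)_j .
$$
We have
$$
\int_{|z_i|\le2^M}|g_{i,j}(x-2^{-j}z_i)|^2\,dz_i\le2^{Md}(A_M^2c_i)_j(x)^2 .
$$
Hence (4.1) and the Cauchy–Schwarz inequality give
$$
|U_j|\lesssim\Big(\sum_{M\ge0}2^{2M(d\sigma-s)}\prod_{i=1}^n(a^M_{i,j})^2\Big)^{1/2}.\tag{5.1}
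$$
By Lemma 3.5, for every $\eta>0$,
$$
a^M_{i,j}\lesssim\mathcal M_{r_i}c_{i,j},\qquad[a_i^M]_{p_i,v_i}\lesssim2^{\eta M}.\tag{5.2}
$$
With $\bar p=\min(1,p)$, Lemma 3.4 now gives
$$
\|(U_j)\|_{L^p(\ell^v)}^{\bar p}\lesssim\sum_{M\ge0}2^{M(d\sigma-s+n\eta)\bar p}.
$$
The series converges if $s>d\sigma$ and $\eta$ is small. This proves (1.3).

## 6. PROOF OF THEOREM 1.2: ESTIMATES AT THE CRITICAL ORDER

Let $s=d\sigma$ and $\varepsilon_j=\omega_j$. After relabeling, $r:=p_1<2$. We split the first factor in (5.1) into a part which decays in $M$ and a part which satisfies a weak type bound jointly in $(x,j,M)$. The argument is related to Fefferman's weak type estimate for $g_\lambda^*$ [10], and the stopping time is the usual one for the sequence spaces of [12].

**Lemma 6.1.** *We have $a^M_{1,j}\le b_j^M+e_j^M$, where $b^M_j,e^M_j\ge0$ are constant on the cubes of $\mathcal D_{j-M}$ and*
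$$
[b^M]_{r,v_1}\lesssim2^{-Md(1/r-1/2)},\tag{6.1}
$$
$$
\sum_{j,M}|\{e^M_j>t\}|\lesssim t^{-r}\qquad(t>0).\tag{6.2}
$$

*Proof.* Write $c=c_1$, $F=\|c_j\|_{\ell^{v_1}}$ and $\Omega_k=\{F>2^k\}$ for $k\in\mathbb Z$. If $c_P>0$, let $k=k(P)$ be the largest integer with $|P\cap\Omega_k|>|P|/2$. Then
$$
|P\setminus\Omega_{k+1}|\ge|P|/2,\qquad c_P\le2^{k+1}.\tag{6.3}
$$
Let $Q(P)$ be the largest dyadic cube $Q\supset P$ with $|Q\cap\Omega_k|>|Q|/2$. For fixed $k$, distinct cubes of this kind are disjoint. Summing over the pairs $(k,Q)$ which occur, we get
$$
\sum_{k,Q}2^{kr}|Q|\le2\sum_k2^{kr}|\Omega_k|\lesssim1.\tag{6.4}
$$

Let $c^{k,Q}$ keep only the values $c_P$ with $(k(P),Q(P))=(k,Q)$. Put
$$
a^{k,Q}_{j,M}=2^{-Md(1/r-1/2)}(A_M^2c^{k,Q})_j,\qquad\text{so that}\qquad(a_{1,j}^M)^2=\sum_{k,Q}(a^{k,Q}_{j,M})^2 .
$$
Let $(b^M_j)^2$ be the part of this sum with $l(Q)\ge2^{M-j}$, and let $(e^M_j)^2$ be the rest.

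*Proof of* (6.1). Let $F_M^{k,Q}$ be the $\ell^{v_1}$ norm of $(A^2_Mc^{k,Q})_j$ over those $j$ with $2^{M-j}\le l(Q)$. It is supported in $3Q$, and we claim that
$$
\|F_M^{k,Q}\|_{L^2}^2\lesssim2^{2k}|Q| .
$$
For $v_1=\infty$ this follows from $c_P\le2^{k+1}$. For $v_1=2$, (6.3) gives
$$
\|F^{k,Q}_M\|_{L^2}^2\lesssim\sum_P(c_P^{k,Q})^2|P|\le2\int_{Q\setminus\Omega_{k+1}}F^2\lesssim2^{2k}|Q| .
$$
By Hölder's inequality, $\|F_M^{k,Q}\|_{L^r}^r\lesssim2^{kr}|Q|$. Since $r/2<1$,
$$
[b^M]_{r,v_1}^r\le2^{-Mdr(1/r-1/2)}\sum_{k,Q}\|F_M^{k,Q}\|_{L^r}^r ,
$$
and (6.1) follows from (6.4).

*Proof of* (6.2). Fix $(k,Q)$. A nonzero term with $l(Q)<2^{M-j}$ has $l(Q)=2^{h-j}$ and $M=h+h'$, where $h\ge0$ and $h'\ge1$. The cube $Q$ contains $2^{hd}$ cubes of $\mathcal D_j$, so
$$
a^{k,Q}_{j,M}\le2^{k+1}\,2^{-hd(1/r-1/2)}\,2^{-h'd/r}.
$$
This function is supported in a set of measure $3^d2^{h'd}|Q|$. Summing first in $h'$ and then in $h$, we obtain
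$$
\sum_{j,M:\ l(Q)<2^{M-j}}|\{a^{k,Q}_{j,M}>t\}|\lesssim2^{kr}|Q|\,t^{-r}.
$$
For $0<\tau<1$, the inequality of Stein, Taibleson and Weiss [22] states that
$$
\Big\|\sum_kF_k\Big\|_{L^{\tau,\infty}}^\tau\le C_\tau\sum_k\|F_k\|_{L^{\tau,\infty}}^\tau
$$
on any measure space. Apply it with $\tau=r/2$ to the squares $(a^{k,Q}_{j,M})^2$, viewed as functions of $(x,j,M)$. Together with (6.4), this gives (6.2). □

By (5.1) and Lemma 6.1, $|U_j|\lesssim U_j'+U_j''$, where
$$
U_j'=\sum_Mb_j^M\prod_{i\ge2}a^M_{i,j},\qquad U_j''=\Big(\sum_M\Big(e_j^M\prod_{i\ge2}a^M_{i,j}\Big)^2\Big)^{1/2}.
$$
Lemma 3.4, (5.2) and (6.1) give $\|(U_j')\|_{L^p(\ell^v)}\lesssim1$. This is enough for $U'$, since $q_*>p$.

To treat $U''$, put $q_i=p_i$ if $p_i>2$ and $q_i=\infty$ otherwise. Thus $1/q_*=\sum_i1/q_i$. By (5.2) and the maximal theorem,
$$
W_i:=\sup_{j,M}a^M_{i,j}\quad\text{satisfies}\quad\|W_i\|_{L^{p_i,q_i}}\lesssim1.\tag{6.5}
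$$
For $w>r$ let $E_w=(\sum_{j,M}(e_j^M)^w)^{1/w}$. By (6.2),
$$
|\{E_w>t\}|\le\sum_{j,M}|\{e_j^M>t\}|+t^{-w}\sum_{j,M}\int_{\{e^M_j\le t\}}(e_j^M)^w\lesssim t^{-r}.\tag{6.6}
$$

### 6.1. The case $v=2$

Here $\|U_j''\|_{\ell^2}\le E_2\prod_{i\ge2}W_i$. By (6.5), (6.6) and Hölder's inequality for Lorentz spaces, the right side is bounded in $L^{p,q_*}$.

### 6.2. The case $v=1$

Some index $i\ge2$ has $v_i=2$, say $i=2$. Then
$$
\sum_jU''_j\le Z\prod_{i\ge3}W_i,\qquad Z:=\sum_j\Big(\sum_M(e_j^Ma^M_{2,j})^2\Big)^{1/2}.
$$
Fix $w$ with $\max(r,1)<w<2$, so that its conjugate exponent satisfies $w'>2$.

Suppose first that $p_2<\infty$. By (5.2),
$$
Z\lesssim E_w\,\|\mathcal M_{r_2}c_{2,j}\|_{\ell^{w'}} .
$$
The last factor is bounded in $L^{p_2,q_2}$ by Lemma 3.1, since $w'>r_2$ and $\ell^2\subset\ell^{w'}$. We conclude as in Subsection 6.1.

Now let $p_2=\infty$. It suffices to show that $\|Z\|_{L^{r,\infty}}\lesssim1$. Take the sets $E_P$ of Lemma 3.4(1) for $c_2$, and put $\tilde c_j=\sum_{P\in\mathcal D_j}c_{2,P}\chi_{E_P}$. Then $\|\tilde c_j\|_{\ell^2}\lesssim1$ pointwise. Also, $a^M_{2,j}(x)^2$ is at most a constant times the average of $\tilde c_j^{\,2}$ over $3Q_{j-M}(x)$.

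For $k\in\mathbb Z$, the set $S_k^{j,M}=\{2^k<e_j^M\le2^{k+1}\}$ is a union of cubes of $\mathcal D_{j-M}$. Let $V_k$ be the union of the triples of all these cubes, over all $j$ and $M$. By (6.2),
$$
|V_k|\lesssim\sum_{j,M}|S_k^{j,M}|\lesssim2^{-kr}.
$$
On $S^{j,M}_k$ we have $a^M_{2,j}\lesssim\mathcal M_2(\tilde c_j\chi_{V_k})$. Hölder's inequality in $j$ and the fact that $w<2$ now give $Z\lesssim\sum_kZ_k$, where
$$
Z_k:=2^k\Big(\sum_{j,M}\chi_{S_k^{j,M}}\Big)^{1/w}\big\|\mathcal M_2(\tilde c_j\chi_{V_k})\big\|_{\ell^{w'}} .
$$
Each $Z_k$ is supported in $V_k$.

Choose $\tau$ with $\max(r,1)<\tau<w$, and define $y$ by $1/\tau=1/w+1/y$. Then $2<y<\infty$, and Lemma 3.1 gives
$$
\|Z_k\|_{L^\tau}\lesssim2^k\,2^{-kr/w}\,|V_k|^{1/y}\lesssim2^{k(1-r/\tau)}.
$$
Consequently, for every $k_0\in\mathbb Z$,
$$
\Big|\Big\{\sum_kZ_k>2^{k_0}\Big\}\Big|\le\sum_{k>k_0}|V_k|+2^{-k_0\tau}\Big(\sum_{k\le k_0}\|Z_k\|_{L^\tau}\Big)^\tau\lesssim2^{-k_0r}.
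$$
This proves (1.4) for $q=q_*$, and hence for all $q\ge q_*$.

## 7. PROOF OF THEOREM 1.3: ESTIMATES BELOW THE ORDER $d\sigma$

If $\theta\mu=0$, then (1.5) follows from Theorem 1.1 and (1.2). Otherwise choose $u$ with
$$
0<d/u<\mu,\qquad s>d\sigma-\theta d/u .
$$
Then $u>2$ and $\beta:=d/(Nu)<1$. Also $u>p$, because $1/u<\sigma-n/2\le1/p$. Define $\nu_i$ by
$$
\frac1{\nu_i}=\frac12+\frac1u\cdot\frac{1/r_i-1/2}{\sigma-n/2}.
$$
These exponents satisfy
$$
1\le\nu_i\le2,\qquad\sum_i\Big(\frac1{\nu_i}-\frac12\Big)=\frac1u,\qquad\max\Big(\frac1{\nu_i},\frac1{p_i}\Big)=\frac1{r_i}.\tag{7.1}
$$

The following lemma combines a translation invariant estimate, of the kind used in [18], with the classical method of freezing the coefficients by Sobolev embedding.

**Lemma 7.1.** *Let $B$ be a cube of side $l$, and let $0<\varepsilon\le1$. Suppose that, for $Y\in B$ and $|\alpha|\le N$,*
$$
\|G(Y,\cdot)\|_{L^2}\lesssim\varepsilon,\qquad\|\partial_Y^\alpha G(Y,\cdot)\|_{L^2}\lesssim l^{-|\alpha|}.
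$$
*Then, for bounded functions $g_i$ of compact support,*
$$
\|U_0[G](g_1,\dots,g_n)\|_{L^u(B)}\lesssim\varepsilon^{1-\beta}\prod_i\|g_i\|_{L^{\nu_i}} .
$$

*Proof.* We first claim that a kernel $G=G(\vec z)$ satisfies
$$
\|U_0[G](g_1,\dots,g_n)\|_{L^u(\mathbb R^d)}\le\|G\|_{L^2}\prod_i\|g_i\|_{L^{\nu_i}} .\tag{7.2}
$$
The Cauchy–Schwarz inequality gives this bound from $L^2\times\cdots\times L^2$ to $L^\infty$. It also gives
$$
|U_0[G](g_1,\dots,g_n)|\le(|g_1|*k)\prod_{i\ge2}\|g_i\|_{L^2},\qquad k(z_1)=\|G(z_1,\cdot)\|_{L^2}.
$$
By Young's inequality the bound therefore holds from $L^1\times L^2\times\cdots\times L^2$ to $L^2$, and likewise with $L^1$ in any other position. By (7.1), multilinear interpolation between these $n+1$ estimates gives (7.2).

In general, put $F(X,Y)=\int G(Y,\vec z)\prod_ig_i(X-z_i)\,d\vec z$. Since $N>d/u$, the Gagliardo–Nirenberg inequality on $B$ gives, for $X\in B$,
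$$
|F(X,X)|^u\lesssim\Big(\frac1{|B|}\int_B|F(X,Y)|^u\,dY\Big)^{1-\beta}\Big(\sum_{|\alpha|\le N}\frac1{|B|}\int_B|l^{|\alpha|}\partial_Y^\alpha F(X,Y)|^u\,dY\Big)^{\beta}.
$$
Integrate in $X$, use Hölder's inequality, and apply (7.2) for each fixed $Y$. □

We now estimate (4.2) with $\varepsilon_j=2^{-j(1-\delta)(1-\beta)}$. Write $\widetilde G(X,\vec z)=G(2^{-j}X,\vec z)$ for the rescaled form of a kernel with index $j$. For $X=2^jx$ we have
$$
2^{j(1-\delta)}\langle x\rangle^\kappa\ge(2^j\langle x\rangle)^\theta\ge\langle X\rangle^\theta .
$$
Therefore
$$
\|\langle\vec z\rangle^s\partial_X^\alpha\widetilde K_j(X,\vec z)\|_{L^2(d\vec z)}\lesssim\langle X\rangle^{-\theta|\alpha|},\qquad|\alpha|\le N.\tag{7.3}
$$
Convolution with $\lambda$ preserves these bounds, so they also hold for $\widetilde K_j^\sharp$ and $\widetilde K_j^\flat$. By (4.1), $\widetilde K_j^\flat$ satisfies in addition the bound $O(2^{-j(1-\delta)})$ for $\alpha=0$.

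Let $U_j^M$ be the part of $U_j$ with $\vec z\in\Gamma_M$. Fix $Q\in\mathcal D_{j-M}$, so that $2^jQ$ has side $2^M$. We claim that $2^jQ$ can be covered by
$$
\mathcal N\lesssim(M+1)2^{Md(1-\theta)}
$$
cubes $B$, each satisfying $l(B)\lesssim\langle Y\rangle^\theta$ for all $Y\in B$. To see this, let $c=1/(4\sqrt d)$ and cover as follows.

- Cover $\{|X|\le1\}$ by $O(1)$ unit cubes.
- For $1\le k\le M$, cover $\{2^{k-1}<|X|\le2^k\}$ by $O(2^{kd(1-\theta)})$ cubes of side $c2^{k\theta}$.
- Cover the remaining part of $2^jQ$ by $O(2^{Md(1-\theta)})$ cubes of side $c2^{M\theta}$.

Put $\Lambda=2^{-Ms}$. On each $B$ we apply Lemma 7.1 to $\Lambda^{-1}\chi_{\Gamma_M}$ times $\widetilde K_j$, $\widetilde K_j^\sharp$ or $\widetilde K_j^\flat$. In the last case we take $\varepsilon=2^{-j(1-\delta)}$, and the factor $\varepsilon^{1-\beta}$ cancels $1/\varepsilon_j$. The inputs are the functions $(g_{i,j}\chi_{3Q})(2^{-j}\cdot)$. Their $L^{\nu_i}$ norms are at most the value of $2^{Md/\nu_i}(A_M^{\nu_i}c_i)_j$ on $Q$. Summing over $B$, we get
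$$
(\mathbb E_j|U_j^M|^u)^{1/u}\lesssim\Lambda\,(\mathcal N2^{-Md})^{1/u}\prod_i2^{Md/\nu_i}(A_M^{\nu_i}c_i)_j .
$$
Now apply Lemma 3.6, Lemma 3.4 and (3.2). By the last identity in (7.1),
$$
\|(U_j^M)\|_{L^p(\ell^v)}\lesssim\Lambda\,(\mathcal N2^{-Md})^{1/u}\,2^{M(d\sigma+n\eta)}.\tag{7.4}
$$
The right side is at most a constant times
$$
(M+1)^{1/u}\,2^{M(d\sigma-\theta d/u-s+n\eta)} .
$$
For small $\eta$ this decays geometrically in $M$, and (1.5) follows.

*Proof of Theorem 2.2.* Interpolating between integer orders gives, for all $t\ge0$,
$$
\|\partial_x^\alpha\mathbf m_j(x,\cdot)\|_{L^2_t}\lesssim2^{j(m+\delta|\alpha|+(1-\rho)t)} .
$$
If $\mu=0$, apply Theorem 1.1 with $s=-m/(1-\rho)$.

Otherwise take $d/u$ slightly below $\mu$, and apply the preceding argument to the single term $U_j=U_j[K_j](\varphi_j*f_1,\dots,\varphi_j*f_n)$. This time we use cubes $B$ of side $l=\min(2^M,2^{j(1-\delta)})$ and
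$$
\Lambda=2^{jm}\,2^{-t(M-j(1-\rho))_+}
$$
with $t$ large. Then $\mathcal N2^{-Md}\lesssim l^{-d}$. The bounds (7.4) increase geometrically for $M\le j(1-\rho)$ and decrease geometrically afterwards. Hence
$$
\|U_j\|_{L^p}\lesssim2^{j[m+(1-\rho)(d\sigma+n\eta)-(1-\max(\rho,\delta))d/u]} .
$$
The exponent is negative when $\eta$ and $\mu-d/u$ are small, so we can sum in $j$. □

## 8. PROOF OF THEOREMS 1.1–1.3: NECESSITY

The examples in Subsections 8.1 and 8.2 develop the classical idea of placing a factor $e^{-2\pi ix\cdot\xi}$ in the symbol; compare [8, 16, 21]. The example in Subsection 8.4 is Ching's [7], adapted to our setting.

Fix $\vec\xi^{\,0}=(\xi^0,\dots,\xi^0)$ with $|\vec\xi^{\,0}|=1$, and write $\zeta_i=\xi_i-\xi^0$. Let $0\le\widehat g\le1$ be smooth, equal to $1$ on $|\zeta|\le1/(8n)$, and supported in $|\zeta|\le1/(4n)$. For $w\ge1$ put
$$
g_w(x)=g(x/w)\,e^{2\pi ix\cdot\xi^0}.
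$$
The spectrum of $g_w$ lies in a fixed annulus, so $\|g_w(2^j\cdot)\|_{h^r}\lesssim(2^{-j}w)^{d/r}$ for $j\ge0$ and $0<r\le\infty$. Let $\vartheta\not\equiv0$ be smooth and supported in $1/2<|x|<1$. Finally, let $I=\{i:p_i\le2\}$. If $I\neq\emptyset$, we relabel so that $1\in I$.

### 8.1. Failure of (1.5) for $s<d\sigma-\theta\mu$

Let $1\le w\le l\le L\le R$. If $I=\emptyset$, we take $w=l=L=R$. Put $w_i=w$ for $i\in I$ and $w_i=R$ for $i\notin I$. Define
$$
A(\vec\zeta)=\widehat g\big(l(\zeta_1+\cdots+\zeta_n)\big)\prod_i\widehat g(w_i\zeta_i),\qquad V=l^{-d}\prod_{i\ge2}w_i^{-d},
$$
and
$$
a_R(x,\vec\xi)=(l/L)^NR^{-s}V^{-1/2}\,\vartheta(x/R)\,e^{-2\pi ix\cdot(\zeta_1+\cdots+\zeta_n)}A(\vec\zeta).
$$
Using $\zeta_1+\cdots+\zeta_n,\zeta_2,\dots,\zeta_n$ as coordinates, we see that the support of $A$ has measure $O(V)$. In the same way, $A=1$ on a set of measure $\gtrsim V$.

Each $x$-derivative of $a_R$ costs a factor $O(1/l)$, and each $\vec\xi$-derivative costs $O(R)$. Interpolating between integer orders, we obtain
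$$
\|\partial_x^\alpha a_R(x,\cdot)\|_{L^2_s}\lesssim(l/L)^Nl^{-|\alpha|}\le L^{-|\alpha|},\qquad|\alpha|\le N.\tag{8.1}
$$
If all $\widehat{f_i}$ are nonnegative, the phases cancel and
$$
|\mathrm T_{a_R}(f_1,\dots,f_n)(x)|=(l/L)^NR^{-s}V^{-1/2}|\vartheta(x/R)|\int A(\vec\zeta)\prod_i\widehat{f_i}(\xi^0+\zeta_i)\,d\vec\zeta.\tag{8.2}
$$
For $f_i=g_{w_i}$ the integral is $\gtrsim V\prod_iw_i^d$. Therefore
$$
\frac{\|\mathrm T_{a_R}(g_{w_1},\dots,g_{w_n})\|_{L^p}}{\prod_iw_i^{d/p_i}}\gtrsim R^{d\sigma-s}\Big(\frac lL\Big)^N\Big(\frac wl\Big)^{d/2}w^{-(d\sigma-nd/2)} .\tag{8.3}
$$

If $I\ne\emptyset$, take $L=R^\theta$. The three choices $(w,l)=(1,1)$, $(1,L)$ and $(L,L)$ make the right side of (8.3) equal to $R^{d\sigma-s}$ times, respectively,
$$
L^{-N},\qquad L^{-d/2},\qquad L^{-(d\sigma-nd/2)} .
$$
The best choice gives $R^{d\sigma-\theta\mu-s}$. If $I=\emptyset$, then $\mu=0$ and (8.3) gives the same bound. In both cases $L\ge R^\theta$.

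If $\theta=\kappa$, take $\mathbf m=a_R$. Since $\langle x\rangle\lesssim R$ on its support, (8.1) gives $\|\mathbf m\|_{s,N,\delta,\kappa}\lesssim1$.

If $\theta=1-\delta$, take $R=2^j$ and $\mathbf m(x,\vec\xi)=a_R(2^jx,2^{-j}\vec\xi)$, and use the inputs $g_{w_i}(2^j\cdot)$. This symbol is supported in $|x|<1$, and $2^j/L\le2^{j\delta}$. So again $\|\mathbf m\|_{s,N,\delta,\kappa}\lesssim1$. The ratio in (8.3) is invariant under this dilation.

In either case, letting $R\to\infty$ shows that (1.5) requires $s\ge d\sigma-\theta\mu$.

### 8.2. The Lorentz exponent

Let $s=d\sigma$ and $\min_ip_i<2$. Take $w=l=L=1$ and $\mathbf m=\sum_{k=1}^Ja_{2^k}$. The summands have disjoint supports in $x$, and only $\mathbf m_0$ and $\mathbf m_1$ can be nonzero. By (8.1), the norms $\|\mathbf m\|_{s,\omega}$ and $\|\mathbf m\|_{s,1,\delta,0}$ are bounded uniformly in $J$. Choose
$$
f_i=\begin{cases}g_1,&p_i\le2,\\ \sum_{k=1}^J2^{-kd/p_i}g_{2^k},&2<p_i<\infty,\\ g_{2^J},&p_i=\infty.\end{cases}
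$$
In the middle case $|f_i(x)|\lesssim\langle x\rangle^{-d/p_i}\langle2^{-J}x\rangle^{-1}$. Hence $\prod_i\|f_i\|_{h^{p_i}}\lesssim J^{1/q_*}$.

Let $R=2^k$ with $1\le k\le J$. On the set where $|\zeta_i|\le1/(8n^2w_i)$ for all $i$, we have $A=1$. So the integral in (8.2) is $\gtrsim\prod_{i\notin I}R^{-d/p_i}$. Since $V=\prod_{i\notin I}R^{-d}$, it follows that
$$
|\mathrm T_{\mathbf m}(f_1,\dots,f_n)(x)|\gtrsim2^{-kd/p}|\vartheta(2^{-k}x)|,\qquad1\le k\le J.
$$
The $L^{p,q}$ norm of the left side is thus $\gtrsim J^{1/q}$. Therefore (1.4) requires $1/q\le1/q_*$.

### 8.3. The case $s=nd/2$

Let all $p_i\ge2$, so that $s=d\sigma=nd/2$. Since $L^2_{nd/2}$ does not embed in $L^\infty$, there are smooth symbols $a=a(\vec\xi)$, supported near $\vec\xi^{\,0}$, with $\|a\|_{L^2_s}\le1$ and $|a(\vec\xi^{\,0})|$ arbitrarily large. As $R\to\infty$,
$$
e^{-2\pi inRx\cdot\xi^0}\,\mathrm T_a(g_R,\dots,g_R)(Rx)\longrightarrow a(\vec\xi^{\,0})\,g(x)^n
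$$
uniformly in $x$. So the norm of $\mathrm T_a$ into $L^{p,\infty}$ is $\gtrsim|a(\vec\xi^{\,0})|$, and (1.4) fails for every $q$. This completes the proof of Theorem 1.2.

Subsections 8.2 and 8.3 do not use the assumption $\omega\in\ell^2$. Since $q_*>p$ in Subsection 8.2, they show that (1.3) fails for $s=d\sigma$. The norm $\|\mathbf m\|_{s,\omega}$ increases with $s$, so (1.3) fails for all $s\le d\sigma$.

### 8.4. The condition on $\omega$

Some $p_i$ is finite, say $p_1$. Fix $e\in\mathbb R^d$ with $|e|=7/8$. Let $b$ be smooth, supported in the ball of radius $1/8$ about $(e,0,\dots,0)$, and equal to $1$ on the concentric ball of radius $1/16$. Put
$$
\mathbf m(x,\vec\xi)=\sum_{j\ge2}\omega_je^{-2\pi i2^jx\cdot e}\,b(2^{-j}\vec\xi).
$$
Since $b$ is supported in $3/4\le|\vec\xi|\le1$, we have $\mathbf m_0=\mathbf m_1=0$ and $\mathbf m_j=\omega_je^{-2\pi i2^jx\cdot e}\,b$ for $j\ge2$. Hence $\|\mathbf m\|_{s,\omega}\lesssim1$.

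Take $f_1=g\sum_{j=2}^J\omega_je^{2\pi i2^jx\cdot e}$ and $f_2=\cdots=f_n=g$. Then
$$
\mathrm T_{\mathbf m}(f_1,\dots,f_n)=g^n\sum_{j=2}^J\omega_j^2 .
$$
On the other hand, the Littlewood–Paley characterization of $h^{p_1}$ gives $\|f_1\|_{h^{p_1}}\lesssim(\sum_{j=2}^J\omega_j^2)^{1/2}$. So (1.3) forces $\omega\in\ell^2$. This completes the proof of Theorem 1.1.

## 9. APPENDIX

**Proof of Lemma 3.6.** Put $G_j=(\mathbb E_jg_j^u)^{1/u}$, and assume that the right side is finite.

Suppose first that $p>v$. Let $h\ge0$ have norm $1$ in $L^{(p/v)'}$. Hölder's inequality on each cube of $\mathcal D_{j-M}$ gives
$$
\int\sum_jg_j^v\,h\lesssim\int\sum_jG_j^v\,\mathcal M_{(u/v)'}h .
$$
Since $(u/v)'<(p/v)'$, the maximal theorem and duality finish this case.

For $p\le v$ the result is a form of Burkholder's concave function inequality [4]. We include the short proof. Put
$$
t=p/v,\qquad S=\sum_jg_j^v,\qquad W_j=\sum_{k\le j}G_k^v,\qquad W=\sum_kG_k^v .
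$$
Almost everywhere, $g_j=0$ where $W_j=0$, and we omit such terms. The function $W_j$ is constant on the cubes of $\mathcal D_{j-M}$, and $\mathbb E_jg_j^v\le G_j^v$. Since $t\le1$,
$$
\int SW^{t-1}\le\sum_j\int g_j^vW_j^{t-1}\le\int\sum_j(W_j-W_{j-1})W_j^{t-1}\le\frac1t\int W^t .
$$
By Hölder's inequality,
$$
\int S^t\le\Big(\int SW^{t-1}\Big)^t\Big(\int W^t\Big)^{1-t}\le t^{-t}\int W^t .
$$
This is the required estimate. □

## REFERENCES

[1] T. Bai, J. Xu and J. Zhu, *Boundedness of nonregular bilinear pseudodifferential operators on variable Besov and Triebel–Lizorkin spaces*, arXiv:2610.25234.

[2] G. Bourdaud, *$L^p$ estimates for certain non-regular pseudo-differential operators*, Comm. Partial Differential Equations 7 (1982), 1023–1033.

[3] H.-Q. Bui, *Weighted Besov and Triebel spaces: interpolation by the real method*, Hiroshima Math. J. 12 (1982), 581–605.

[4] D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973), 19–42.

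[5] A. P. Calderón and A. Torchinsky, *Parabolic maximal functions associated with a distribution, II*, Adv. Math. 24 (1977), 101–171.

[6] M. Cao, B. Du and K. Yabuta, *Multi-scale analysis for multilinear operators*, arXiv:2610.16088.

[7] C.-H. Ching, *Pseudo-differential operators with nonregular symbols*, J. Differential Equations 11 (1972), 436–447.

[8] R. R. Coifman and Y. Meyer, *Au delà des opérateurs pseudo-différentiels*, Astérisque 57 (1978).

[9] D. Cruz-Uribe, J. M. Martell and C. Pérez, *Extrapolation from $A_\infty$ weights and applications*, J. Funct. Anal. 213 (2004), 412–439.

[10] C. Fefferman, *Inequalities for strongly singular convolution operators*, Acta Math. 124 (1970), 9–36.

[11] C. Fefferman and E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971), 107–115.

[12] M. Frazier and B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990), 34–170.

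[13] D. Goldberg, *A local version of real Hardy spaces*, Duke Math. J. 46 (1979), 27–42.

[14] Y. Heo, S. Hong and C. W. Yang, *Hörmander type theorem for multilinear pseudo-differential operators*, arXiv:2207.03735.

[15] L. Hörmander, *Estimates for translation invariant operators in $L^p$ spaces*, Acta Math. 104 (1960), 93–140.

[16] T. Kato, *Multilinear pseudo-differential operators with $S_{0,0}$ class symbols of limited smoothness*, arXiv:2206.09332.

[17] T. Kato, A. Miyachi and N. Tomita, *Boundedness of multilinear pseudo-differential operators with symbols in the Hörmander class $S_{0,0}$*, J. Funct. Anal. 282 (2022), 109329.

[18] J. Lee, Y. Heo, S. Hong, J. B. Lee, B. J. Park, Y. Park and C. W. Yang, *The Hörmander multiplier theorem for $n$-linear operators*, Math. Ann. 381 (2021), 499–555.

[19] D. Maldonado and V. Naibo, *Weighted norm inequalities for paraproducts and bilinear pseudodifferential operators with mild regularity*, J. Fourier Anal. Appl. 15 (2009), 218–261.

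[20] J. Marschall, *Nonregular pseudo-differential operators*, Z. Anal. Anwend. 15 (1996), 109–148.

[21] A. Miyachi, *Estimates for pseudo-differential operators of class $S_{0,0}$*, Math. Nachr. 133 (1987), 135–154.

[22] E. M. Stein, M. H. Taibleson and G. Weiss, *Weak type estimates for maximal operators on certain $H^p$ classes*, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 81–97.

[23] N. Tomita, *A Hörmander type multiplier theorem for multilinear operators*, J. Funct. Anal. 259 (2010), 2028–2044.
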